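\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rel}{\mathbb{R}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\op}[1]{\texttt{#1}}
\newcommand{\add}{\op{add}}
\newcommand{\try}{\op{try}}
\newcommand{\gath}{\op{gather}}
\newcommand{\fin}{\hfill$\triangle$}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Stochastic Chemical Reaction Networks for Approximating Arbitrary Probability Distributions with Arbitrary Rate Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
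We show that the stationary distribution of a stochastic chemical reaction network can be programmed by its reactions alone. For every distribution $q$ on the non-negative integer lattice and every $\varepsilon>0$, we construct one network with the following property: for \emph{every} choice of positive rate constants and \emph{every} initial condition, the process converges to a unique stationary distribution, whose marginal on the visible species is within $\varepsilon$ of $q$ in total variation. No bound on the ratios of the rate constants is assumed. Each reaction has at most two reactants and at most two products. The network measures the speed of its own reactions and adjusts an internal clock accordingly. As a special case we confirm the expectation of Cappelletti, Ortiz-Mu\~noz, Anderson and Winfree that robust binary networks are universally approximating.
\end{abstract}

\section{Introduction}

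A stochastic chemical reaction network (CRN) consists of a list of reactions and a vector of rate constants. The list is a discrete object that a designer can hope to get right. The rate constants change with temperature, volume and chemical context, and are often unknown. It is therefore natural to ask how much of the behavior of a network can be fixed by the list alone.

Cappelletti, Ortiz-Mu\~noz, Anderson and Winfree \cite{COAW} proved that every distribution on $\Int_{\ge0}^d$ is approximated by a stationary marginal of a \emph{robust} CRN, one whose limit does not depend on the initial condition. In their construction the target probabilities are ratios of rate constants, and the accuracy comes from a separation of time scales. Their reactions have unbounded molecularity, and they expected binary reactions to suffice. Plesa, Stan, Ouldridge and Bae \cite{PSOB} later obtained arbitrary distributions on bounded sets with a bimolecular controller, again by tuning and separating rates, provided that a controlling molecule is present initially. Rate constants also carry the answer in related designs. They determine the value held by a network with absolute concentration robustness \cite{SF,KE}, the set point of antithetic control \cite{BGK}, and the inputs and outputs of computation by stationary means \cite{AM}.

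Independence of the rate constants has been studied for other tasks. From a prescribed input state, discrete networks stably compute the semilinear functions \cite{CDS14}, and they compute much more if the output only has to be eventually correct with probability one \cite{CDS16}. There are analogous theories for deterministic concentrations \cite{CDRS,CDL}. These results concern a value at which the output settles, and they rely on the initial state. For stationary behavior, the recent proofs of the positive recurrence conjecture \cite{CC,PDZ} show that weak reversibility gives stability for all rate constants. The shape of the stationary distribution, however, then depends on the rates (Proposition~\ref{prop:limits}).

We ask whether one network can forget its initial condition, ignore its rate constants, and still produce a prescribed distribution. We show that \emph{it can, for every distribution and to any accuracy, using only binary reactions}. For example, there is a fixed list of reactions that keeps exactly seven copies of a species 99\% of the time in the long run, whatever the rate constants, the volume and the initial state.

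The network runs a program on a counter machine whose clock is slowed by $n$ inhibitor molecules. For each vector of rate constants there is a threshold $N$ above which the machine rarely errs. Below $N$ its tests may be meaningless. The threshold is unbounded over the rate constants, and $n$ cannot be sent to infinity because the process must be positive recurrent. The machine therefore times each of its own reactions, including those that do the timing, and lets $n$ decrease only on evidence that $n>N^{10}$. Climbing out of the unreliable region by luck has probability at least $\exp(-N^{9+o(1)})$. Falling back into it has probability at most $\exp(-N^{10-o(1)})$. Hence the reliable region carries almost all of the stationary mass, uniformly in the rate constants.

Several ingredients are borrowed. Zero tests by a slow clock go back to \cite{AAE,SCWB}. Slowing the clock by a molecular count is from \cite{SCWB}, and letting the machine raise that count is from \cite{CDS16}. Recovery from arbitrary states is self-stabilization in the sense of \cite{Dij}, and the comparison of two barriers is in the spirit of \cite{FW}. The self-calibration, and the resulting uniformity over all rate constants, are to our knowledge new. The result is one of existence: the networks are very large, and we make no claim that they converge quickly.

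\section{Preliminaries}

\subsection{Notation}

The name of a species also denotes its count. For distributions $\pi,q$ we write $\|\pi-q\|_{TV}=\sup_B|\pi(B)-q(B)|$. The $L^r$ norm of a random variable $\xi$ is $\|\xi\|_r$.

\subsection{Model}

A \emph{network} is a finite set $\mathcal R$ of reactions $y\to y'$, where $y$ and $y'$ are non-negative integer combinations of finitely many species. It is \emph{binary} if each $y$ and each $y'$ contains at most two molecules. A vector $\kappa\in\Rel_{>0}^{\mathcal R}$ turns it into a CRN. This is the continuous-time Markov chain in which $y\to y'$ fires in state $x$ with intensity
\[
\kappa_{y\to y'}\,\frac{x!}{(x-y)!}\,\1_{\{x\ge y\}}
\]
and changes the state by $y'-y$. Changing the volume only changes $\kappa$.

\subsection{Key concepts}

Following \cite{COAW}, a CRN is \emph{robust} if its law converges to the same distribution $\pi$ from every initial state. We also require it to be non-explosive. The marginal of $\pi$ on a set $\Vis$ of \emph{visible} species is $\pi_\Vis$.

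\begin{defn}
A network with visible species $\Vis=\{V_1,\dots,V_d\}$ \emph{$\varepsilon$-approximates $q$ for all rate constants} if, for every $\kappa\in\Rel_{>0}^{\mathcal R}$, the CRN is robust and its limit distribution satisfies $\|\pi^\kappa_\Vis-q\|_{TV}<\varepsilon$.
\end{defn}

\section{Main Results}

\subsection{Universal Approximation for All Rate Constants}

\begin{thm}\label{thm:main}
Let $d\ge1$, let $q$ be a distribution on $\Int_{\ge0}^d$, and let $\varepsilon>0$. There is a binary network that $\varepsilon$-approximates $q$ for all rate constants.
\end{thm}

The network is given by Constructions \ref{c:clock}--\ref{c:program}, and the proof is in Appendix~\ref{app}. Since total variation dominates the supremum norm used in \cite{COAW}, we obtain the statement expected there for robust networks.

\begin{cor}
Robust binary CRNs are universally approximating, even if all rate constants are required to equal $1$.
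\end{cor}

Two natural strengthenings of Theorem~\ref{thm:main} are false.

\begin{prop}\label{prop:limits}
(i) If $\varepsilon<1$, no weakly reversible network $\varepsilon$-approximates any $q$ for all rate constants. (ii) No robust CRN has $\pi_\Vis=q$ if $q$ has finite support and is not the point mass at $0$.
\end{prop}

\begin{proof}
(i) In a weakly reversible network every reaction lies on a directed cycle of complexes, so reachability is symmetric and robustness forces irreducibility. Take a positive circulation $(j_{y\to y'})$ on the graph of complexes and a positive vector $c$, and put $\kappa_{y\to y'}=j_{y\to y'}/c^y$. Then $c$ is a complex balanced equilibrium, so the stationary distribution is the product of Poisson distributions with means $c$ \cite{ACK}. Its distance from $q$ tends to $1$ as all entries of $c$ tend to infinity.

(ii) Every state in the support of $\pi$ is reachable from $0$, and a sequence of reactions that is possible from $0$ is possible from any state. So the supports of $\pi$ and of $\pi_\Vis$ are closed under addition.
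\end{proof}

\subsection{A Binary Network That Runs a Program}

Throughout, $K=10^4$, $k=18$, $h=2^k$ and $w=2h$. The integer $p$ is large and is chosen last. Some rate constants are named for later reference, but all of them are arbitrary. Reactions with more than two products are made binary at the end of Construction~\ref{c:control}.

\begin{cons}[Clock and stopwatch]\label{c:clock}
The \emph{mass} species are $A_0,A_+,A_-$, and their total count $n$ is the \emph{level}. With $i\in\{0,+,-\}$, the reactions are
\begin{gather*}
0\xrightarrow{a}P,\qquad P\xrightarrow{\alpha}T_0+G,\qquad P+A_i\xrightarrow{\beta_i}A_i,\\
2T_j\to T_{j+1}\quad(0\le j<k-1),\qquad 2T_{k-1}\to 3wG+T,\\
G+\bar G\to0,\qquad W_j\to2W_{j-1}\quad(1\le j\le k+1),\qquad G+Q_j\xrightarrow{\gamma_j}G\quad(j=1,2).
\end{gather*}
Here $W_0=\bar G$, and we write $W=W_{k+1}$. The first reaction is the \emph{source}. The second line is the \emph{divider}. The last reaction \emph{kills} the \emph{credit} $Q_j$. \fin
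\end{cons}

The mass slows the production of $T_0$, and $h$ copies of $T_0$ make one tick $T$. A molecule $W$ is a receipt that cancels $w$ copies of $G$. Work will be paid for in advance with $G$ and acknowledged with $W$. A credit therefore survives only if the work is done quickly.

\begin{cons}[Counters and operations]\label{c:ops}
The \emph{counters} are $V_1,\dots,V_d$, $Y$, and two \emph{banks}. Bank $j\in\{1,2\}$ consists of $Q_j$, $U_j$ and six pairs $(X,X')$. There is a \emph{request} species $E_e$ for each counter $e=X$ and for each of the four \emph{moves} $e=(0{\to}\pm),(\pm{\to}0)$. The reactions are
\begin{gather*}
E_X+X\to R,\qquad E_{i\to i'}+A_i\to A_{i'}+R,\qquad R+D\to R+W,\qquad A_++A_-\to A_0+W,\\
Z^*\to P+Z,\qquad Z\xrightarrow{\zeta}R,\qquad Z+A_i\xrightarrow{\zeta_i}A_i+R,\qquad Z+P\xrightarrow{\nu}Y+R.
\end{gather*}
The first two \emph{serve} a request. We call $A_++A_-\to A_0+W$ the \emph{join} and the last reaction a \emph{hit}. An \emph{operation} $o$ releases the following molecules $u_o$.
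\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\add(x)$ & $x+R$ & $\op{drop}$ & $wG+E_{0\to-}$\\
$\try(e)$ & $E_e$ & $\op{probe}$ & $wG+D+Z$\\
$\op{timed}(e)$ & $wG+D+E_e$ & $\op{probe}^*$ & $wG+D+Z^*$\\
$\op{double}(e)$ & $wG+2E_e$ & &
\end{tabular}
\end{center}
In $\add(x)$, $x$ is a counter or one of $A_0$, $G$, $\bar G$, $pU_1$, $pU_2$. The \emph{answer} is $1$ if an $R$ appears, and $0$ if the request is not served. A request with answer $1$ \emph{succeeds}. \fin
\end{cons}

A \emph{program} is a finite set of states $s$, with a start state $s_0$, operations $o(s)$, and successors $\delta(s,b)$ for the answers $b\in\{0,1\}$.

\begin{cons}[Controller]\label{c:control}
The \emph{tokens} are $H_1,H_3,B_0,B_1,D,R$, a species $O_o$ for each operation, and $s^{(1)},s^{(2)},s^{(3)}$ for each program state. For all $s$ and $b$ we include
\begin{align}
s^{(1)}+H_1&\to s^{(2)}+O_{o(s)}+W,\label{c1}\\
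s^{(2)}+B_b&\to\delta(s,b)^{(3)}+W,\label{c2}\\
s^{(3)}+H_3&\to s^{(1)}+W,\label{c3}
\end{align}
and for every token or request $x$ we include the \emph{cap} $2x\to x+W$.

The \emph{ring} species $S_i$, $i\in\Int/L\Int$, mark $L$ \emph{phases}. Their reactions are
\[
S_{i-1}+T\to S_i+b_i\bar G+y_i+S_i,\qquad 2S_i\to S_i+W,\qquad 2T\to S_0+A_0,
\]
called \emph{step}, \emph{merge} and \emph{bootstrap}. A phase of type $\op{plant}(y)$ has $y_i=y$. The other types have $y_i=0$ and the following further reactions:
\begin{align*}
\op{flush}(x):&\quad S_i+x\to S_i+W,\\
\op{execute}:&\quad S_i+O_o\to S_i+u_o+W\quad\text{for all }o,\\
\op{answer}:&\quad S_i+E_e\to S_i+B_0+W\quad\text{for all }e,\qquad S_i+R\to S_i+B_1+W.
\end{align*}
To \emph{clean} $x$ means $\op{plant}(2x)$ followed by $\op{flush}(x)$. To \emph{rehearse} a reaction means to plant its reactants and then flush each token among its products. The phases $1,2,\dots,L-1,0$ are, in order:
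\begin{enumerate}\itemsep0pt
\item $\op{plant}(H_1)$.
\item Clean $H_3$, and rehearse every reaction \eqref{c3}.
\item $\op{execute}$, $\op{answer}$.
\item Clean $B_0,B_1,D,R,H_1$, every $s^{(1)}$ and every $O_o$, and rehearse every reaction \eqref{c1}.
\item $\op{plant}(H_3)$, $\op{plant}(s_0^{(3)})$, $\op{flush}(s_0^{(3)})$.
\item Clean every $s^{(2)}$ and every $s^{(3)}$, and rehearse every reaction \eqref{c2}.
\end{enumerate}
Let $c_i=2$ for the phase $\op{answer}$, $c_i=0$ for $\op{plant}(s_0^{(3)})$ in part 5, and $c_i=1$ otherwise. Put
\[
b_i=h+(2-c_i)w+\1_{\{i=1\}}-\1_{\{i=0\}}.
\]

Finally, replace every reaction $y\to x_1+\dots+x_r$ with $r>2$ by the chain
\[
y\to x_1+I_1,\qquad I_1\to x_2+I_2,\qquad\dots,\qquad I_{r-2}\to x_{r-1}+x_r.
\]
The products are released in the order written, and the \emph{intermediates} $I_j$ are private to the reaction. The resulting network is binary. \fin
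\end{cons}

\begin{rmk}
Rehearsals and cleaning have two purposes. They remove stray tokens, and they make every control reaction fire in every turn of the ring, so that the stopwatch sees it. Note also that the last ring molecule and the last mass molecule can never be destroyed. \fin
\end{rmk}

\subsection{A Program That Calibrates the Network}

We write the program with the usual control structures and finitely many flags.

\begin{cons}[Loops]\label{c:loops}
\leavevmode
\begin{itemize}\itemsep0pt
\item $\gath(0)$ repeats $\try(+{\to}0)$ until it fails, and then $\try(-{\to}0)$ until it fails.
\item $\gath(\pm)$ repeats $\try(\mp{\to}0)$ until it fails, and then performs $\try(0{\to}\pm)$. It starts again if this succeeds.
\item $\op{sweep}\{\mathsf B\}$ is $\gath(+)$ followed by ``while $\try(+{\to}0)$ do $\mathsf B$''.
\item $\op{loop}\{\mathsf B\}$ uses a pair $(X,X')$ that $\mathsf B$ does not touch:
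\begin{enumerate}\itemsep0pt
\item[(a)] $\op{sweep}\{\text{if }\try(X)\text{ then }\add(X')\}$.
\item[(b)] If all these tries of $X$ succeeded, do $\op{sweep}\{\try(X')\}$ and exit.
\item[(c)] $\op{sweep}\{\text{if }\try(X')\text{ then }\add(X)\}$; $\add(X)$; $\mathsf B$; go to (a).
\end{enumerate}
\end{itemize}
Thus $\gath(i)$ puts all the mass in $A_i$. Started with $X=X'=0$, a loop runs $\mathsf B$ exactly $n$ times and ends with $X=X'=0$. \fin
\end{cons}

\begin{cons}[Tests]\label{c:tests}
Fix $j\in\{1,2\}$ and write $Q=Q_j$, $Q'=Q_{3-j}$. Loops use bank $j$. There are five kinds of \emph{gates}. Each runs to its end whether or not it passes.

\emph{Coin gate.} Do $\gath(0)$ and $\try(0{\to}+)$ twice. While $\try(+{\to}0)$, do ``$\add(Q)$; if $\try(Q)$ then $\add(Y)$''. Then do $\try(Y)$ twice. The gate passes if both initial moves and exactly one $\try(Y)$ succeed.

\emph{Speed gates.} For each block $\mathsf B$ below, do $\add(Q)$; $\mathsf B$; $\try(Q)$. The gate passes if $\try(Q)$ and all timed requests succeed.
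\begin{itemize}\itemsep0pt
\item For each counter $X$ outside bank $j$: $\try(X)$, $\op{double}(X)$, $\add(X)$, $\op{timed}(X)$.
\item For each move $e=(i{\to}i')$: $\try(e)$, $\op{double}(e)$, $\try(i'{\to}i)$, $\op{timed}(e)$. This gate is preceded by $\gath(i')$.
\item $\add(A_0)$, $\try(0{\to}+)$, $\op{drop}$. This gate is preceded by $\gath(0)$.
\item $\add(\bar G)$, $\add(G)$.
\item $\op{probe}$, $\try(Y)$, $\op{probe}^*$, $\try(Y)$.
\item $\add(pU_{3-j})$. This gate is followed by $\op{sweep}\{\try(U_{3-j})\}$.
\end{itemize}

\emph{Comparison gate.} Do $\add(Q')$, $\add(Q)$, $\try(Q)$, $\try(Q')$. The gate passes if the first try fails and the second succeeds.

\emph{Clock gate.} Do $\add(G)$, then $\op{loop}\{\gath(i);\add(Q);\try(Q)\}$ for each $i\in\{0,+,-\}$, then $\add(\bar G)$. The gate passes if every $\try(Q)$ fails.

\emph{Lag gates.} For each $i\in\{0,+,-\}$, do
\[
\op{loop}\{\gath(i);\op{probe}^*;\try(Y)\}\quad\text{and}\quad\op{loop}\{\op{loop}\{\gath(i);\op{probe};\try(Y)\}\}.
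\]
The gate passes if some $\try(Y)$ succeeds in the first part and none does in the second.

Then $\op{Test}_j$ is
\[
\op{loop}\bigl\{\add(pU_j);\ \op{loop}\{\text{if }\try(U_j)\text{ then run all gates, the coin gate first}\}\bigr\}.
\]
An iteration of the outer loop is an \emph{attempt}. The test passes if, in some attempt, every gate that is run passes. \fin
\end{cons}

\begin{cons}[Main program]\label{c:program}
Let $(v_l)$ be a finite list of points of $\Int_{\ge0}^d$, with repetitions allowed. Outside the tests, loops use bank $1$. A \emph{round} starts in $s_0$ and proceeds as follows.
\begin{enumerate}\itemsep0pt
\item Try every counter once. If any try succeeds, go up.
\item For each $l$: do $\gath(0)$, add $v_l$ to the visible counters, \emph{hold}, and remove $v_l$ again by tries. A hold consists of six nested loops around $\gath(+);\gath(-);\gath(0)$.
\item Evaluate the \emph{sign}. If it is high, do $\add(\bar G)$ and go up. Otherwise do $\add(G)$ and evaluate it again. If it is low, go up. Otherwise do $\add(\bar G)$.
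\item If $\op{Test}_1$ and then $\op{Test}_2$ pass, go down. Otherwise go up.
\end{enumerate}
To evaluate the sign, do $\op{loop}\{\add(Q_1);\ 2K+4\text{ times }\try(Y);\ \try(Q_1)\}$. The sign is \emph{low} if some $\try(Q_1)$ succeeds, and \emph{high} otherwise. To \emph{go up} is $\gath(0);\add(A_0)$. To \emph{go down} is $\gath(0);\try(0{\to}+);\op{drop}$. Either one ends the round and returns to $s_0$. \fin
\end{cons}

\begin{rmk}
Step 3 corrects the zero of the stopwatch. The speed and comparison gates compare the machine with the stopwatch, and the clock gate compares the stopwatch with the clock. The lag gates detect a backlog of $P$, which would make the clock respond slowly to the mass. The coin gate keeps the level high when all rates are favorable. For fixed $\kappa$, every gate passes with probability bounded below as $n\to\infty$, and this yields positive recurrence. \fin
\end{rmk}

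\section{Further questions}

Theorem~\ref{thm:main} leaves open which distributions can be \emph{exactly} equal to $\pi_\Vis^\kappa$ for all $\kappa$. Proposition~\ref{prop:limits}(ii) gives one restriction. We also do not know how small a network can be that holds a given count for all rate constants, or how fast it can converge.

\newpage
\begin{center}{\bfseries\Large Appendix}\end{center}
\appendix
\section{Proofs and estimates}\label{app}

\subsection{Conventions and the threshold}

Fix the list $(v_l)$. This fixes the program and $L$. The parameter $p$ affects only the lengths of the two chains that execute $\add(pU_j)$. The letter $C$ denotes a positive quantity, varying from line to line, that is \emph{independent of $\kappa$ and of the state and is bounded by a polynomial in $p$}. Constants $C_\kappa$ may depend on $\kappa$. All statements hold for $p$ larger than a bound independent of $\kappa$. Until Section~\ref{s:final} the state lies in the closed set $\mathcal O$ where $n\ge1$ and a ring molecule is present.

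A molecule $P$ is \emph{planted} if it was present at time $0$ or came from $Z^*$. Otherwise it is \emph{spontaneous}. A \emph{pulse} is a firing of $P\to T_0+G$ by a spontaneous molecule. A reaction of the binary network is \emph{essential} unless it is the source, the bootstrap or a kill, or has $P$ or $Z$ as a reactant. Let $\kappa_*$ be the smallest rate constant of an essential reaction. A \emph{fast event} is a firing of an essential reaction, of the bootstrap, or of a reaction that consumes a $Z$ or a planted $P$.

We observe everything except the spontaneous molecules, including the times of pulses and hits. Given the observations so far, the number of spontaneous molecules is Poisson with mean $m$, where
\begin{equation}\label{eq:m}
\dot m=a-\Bigl(\alpha+\sum_i\beta_iA_i+\nu Z\Bigr)m,\qquad m(0)=0.
\end{equation}
Indeed, between observed events these molecules arrive as a Poisson process and are thinned independently. An observed removal size-biases their number and deletes one, which leaves a Poisson law unchanged. (This is a standard intertwining, cf.\ \cite{RP}.) The observed state, with $m$ included, is thus Markov, and pulses have intensity $\alpha m$. Conditional probabilities refer to this process.

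Put
\begin{gather*}
\bar m(n)=\frac{a}{\alpha+n\min_i\beta_i},\qquad\lambda(n)=\alpha\bar m(n),\qquad\mu(n)=\max\Bigl\{\bar m(n),\frac{a}{\zeta+n\min_i\zeta_i}\Bigr\},\\
\rho=1+\frac{\gamma_1}{\kappa_*},\qquad\chi(n)=\frac{\lambda(n)}{\kappa_*}+\mu(n),\qquad\Theta(n)=\frac{\alpha+n\max_i\beta_i}{a\alpha}.
\end{gather*}
The functions $n\lambda(n)$, $n\mu(n)$, $\Theta(n)$ and $n/\Theta(n)$ are increasing. Let $\eta\in(0,1/4]$ be the constant fixed in Lemma~\ref{l:trials}, which does not depend on $p$. The \emph{threshold} $N=N(\kappa)$ is the least integer $N\ge2^{\sqrt p}$ such that
\begin{equation}\label{eq:N}
\rho\le n^\eta,\qquad\lambda(n)\le\gamma_1n^{-1/2},\qquad\mu(n)\le n^{-1/2}\qquad\text{for all }n\ge N.
\end{equation}
It exists because $\lambda(n)$ and $\mu(n)$ are $O(1/n)$. We have
\begin{equation}\label{eq:chi}
\chi(n)\le2n^{-1/4}\quad(n\ge N),\qquad\chi(1)\le2N,\qquad\lambda(1)\le N\gamma_1.
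\end{equation}
Every $C$ is $N^{o(1)}$ as $p\to\infty$, uniformly in $\kappa$.

The system is \emph{at rest} if no fast event is possible and $m\le2\bar m(n)$. Otherwise it is \emph{restless}. A \emph{spell} is a maximal restless time interval without pulses or fast events. Under the \emph{quiet law} $\tilde{\mathbb P}$, the pulse intensity is set to zero at restless times and all else is unchanged.

\subsection{Analysis of Constructions \ref{c:clock}--\ref{c:control}}

\begin{alem}\label{l:work}
There is a function $\Phi\ge0$ of the observed state with the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] A fast event lowers $\Phi$ by at least $1$, a pulse raises it by at most $C$, and a kill does not change it. At rest, $\Phi\le C$.
\item[(b)] Suppose that $n\ge\ell\ge1$ and $m\le2\bar m(\ell)$. If a fast event is possible, fast events have total intensity at least $\max\{1,\Phi/C-C\}\,\lambda(\ell)/\chi(\ell)$. Pulses have intensity at most $2\lambda(\ell)$.
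\item[(c)] Under the same assumptions, the integral of $\alpha m$ over a spell is stochastically dominated by $4\chi(\ell)(1+\mathcal E)$, with $\mathcal E$ standard exponential. In particular, a spell ends with a pulse with probability at most $8\chi(\ell)$.
\end{enumerate}
\end{alem}

\begin{proof}
Let $\Phi$ be $\min(G,\bar G)+c\min(A_+,A_-)$ plus a weighted count of the following species: planted $P$, $Z$, $Z^*$, $T_j$, $T$, $W_j$ for $j\ge1$, ring species, tokens, requests and intermediates. Charge $1$ for producing $G$ or $\bar G$, and $c$ for producing $A_\pm$. Choose the weights in the order
\[
W_1,\dots,W;\quad c;\quad S_i,\ s^{(\cdot)},\ B_b,\ D,\ H_3;\quad R;\quad E_e,\ Z;\quad T_0;\quad P;\quad Z^*;\quad O_o;\quad H_1.
\]
All $S_i$ get one weight, and so do all $s^{(\cdot)}$. Each weight is taken large enough that the reactions consuming that species lose at least $1$ per link of their chain. If $T_0$ has weight $t$, all these weights are at most $t+C$. The divider lets us give $T$ a weight of at least $ht-C$. A step plants at most two tokens, so for large $t$ steps and the bootstrap also lower $\Phi$. Intermediates get the weights that spread the loss along the chain. At rest each weighted species has at most one molecule and both minima vanish. This proves (a).

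Each of the weighted species has a unimolecular reaction or a reaction between two of its own molecules, except $T$, which reacts with the ring. The intensity per molecule, beyond the first, is at least $\min\{\kappa_*,a/\mu(\ell)\}\ge\lambda(\ell)/\chi(\ell)$. The two minima are treated in the same way. This proves (b).

By (b), the part of a spell in which a fast event is possible contributes at most $2\chi(\ell)\mathcal E$. In the remaining part $m>2\bar m(n)$, so \eqref{eq:m} gives $\dot m\le-\alpha m/2$. That part contributes at most $4\bar m(\ell)\le4\chi(\ell)$.
\end{proof}

The bound $m\le2\bar m(\ell)$ persists as long as $n\ge\ell$. By (a), the numbers of fast events and of spells in a time interval are at most $C(1+\Phi+\text{number of pulses})$, with $\Phi$ taken at its start. The same bound applies to the changes in $n$ and $G-\bar G$, and to the increase of any counter.

A state is \emph{legal} if it is at rest, its only ring molecule is one $S_0$, and its only token or request is one $s^{(1)}$. Put $J=\sum_j2^jT_j$. The \emph{offset} of a legal state is
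\[
\omega=G-\bar G-J+h-1.
\]
A \emph{lap} starts in a legal state and ends at the first time at rest after the next step into phase $0$. An \emph{incident} occurs when $h/2$ pulses arrive with no time at rest between them. After an incident, the next lap starts at the first legal state. A lap is \emph{proper} if it has no incident and its operation is used as intended: a timed request succeeds, a double request finds nothing to take, and a drop causes a join.

\begin{alem}\label{l:lap}
\leavevmode
\begin{enumerate}\itemsep0pt
\item[(a)] A lap from level $n\ge N+2$ has an incident with probability at most $n^{-K}$. At an incident, $\Phi\le C$.
\item[(b)] A lap without incident performs $o(s)$ and ends in a legal state with token $\delta(s,b)^{(1)}$, where $b$ is the answer. (A double request that finds something may get either answer.) In a proper lap, and in one whose timed request fails, $\omega$ changes only through $\add(G)$ and $\add(\bar G)$.
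\item[(c)] In a proper lap, whenever no fast event is possible, $\min(G,\bar G)=0$ and
\[
G-\bar G=\omega+J-h+\1_{\{\text{phase }0\}}.
\]
Here $\omega$ includes the effect of the operation once it has been executed.
\item[(d)] Consider a proper lap during which $\omega\in\{-1,0\}$. Every essential reaction that fires in it fires at least once while $G\ge1$, except possibly the divider and the serving of a $\try$. If the lap starts with $\omega=0$, this also holds for the divider.
\end{enumerate}
\end{alem}

\begin{proof}
Before an incident, at most $h/2+1$ molecules $T_0$ arrive between two times at rest, at most one of them from a planted $P$. Hence at most one $T$ is made, and each phase is completed before the next step. So a lap has at most $C$ spells up to an incident, and its level drops by at most $2$. An incident needs $h/2-1$ of these spells to end with a pulse. By Lemma~\ref{l:work}(c) and \eqref{eq:chi}, this has probability at most $(Cn^{-1/4})^{h/2-1}\le n^{-K}$. This proves (a).

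The program token changes from $s^{(1)}$ to $s^{(2)}$ in part 1, to $\delta(s,b)^{(3)}$ in part 3, and to $\delta(s,b)^{(1)}$ in part 5. Every cleaning and rehearsal takes place while the program token is of a type that cannot take part in it. A request is still present when the phase $\op{answer}$ begins exactly if it could not be served. Any surplus $B_b$ or $D$ is removed in part 4, before it can act. This gives the first claim of (b).

Each tick brings $h+3w$ molecules $G$. In phase $i$, the step returns $b_i$ molecules $\bar G$, the merge returns one $W$, and the other reactions return $c_i$ copies of $W$. The net change of $G-\bar G$ is $\1_{\{i=0\}}-\1_{\{i=1\}}$. An operation that releases $wG$ causes one more $W$, through $R+D$, a cap or a join. If a timed request fails, this $W$ comes from an extra cap when $D$ is cleaned. This proves the rest of (b), and (c).

Every $W$ is paid for with $G$ before the reactions leading to it start. From the appearance of $T$, as long as some $W$ that has been paid for has not yet produced any $\bar G$, we have $G-\bar G\ge-1-h+w\ge1$. Every link of a step precedes the $W$ of its merge. Every link of a control reaction, cap, flush, execution or answer precedes its own $W$. The serving of a timed request or a drop, and the reaction of $Z^*$, precede the extra $W$. Each reaction $W_j\to2W_{j-1}$ fires before the first $\bar G$ derived from a $W$ appears. The reaction $G+\bar G\to0$ needs a $G$ in any case. Finally, for the tick that ends phase $0$, each stage of the divider fires after the $h$th molecule $T_0$ has arrived and before $T$ appears. At those times $G-\bar G\ge\omega+1$. This proves (d).
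\end{proof}

\begin{alem}\label{l:sync}
From any state at rest, a legal state is reached within $L^2+2L$ steps with $\tilde{\mathbb P}$-probability at least $L^{-L^2}$.
\end{alem}

\begin{proof}
Each planted $P$ needs one token $O_{\op{probe}^*}$, which may itself be made with one $H_1$. At rest there is at most one of each, and a step plants at most two more. So a step causes at most four planted molecules, too few for another tick. Under $\tilde{\mathbb P}$, ticks therefore come one at a time, each when every phase holds at most one ring molecule.

Order the phases by the rate constants of the steps leaving them, breaking ties arbitrarily, and let $i_*$ be the least. At each tick, the greatest occupied phase moves with probability at least $1/L$. While two phases are occupied, that phase is not $i_*$. Such a move therefore lowers the sum of the forward distances from the occupied phases to $i_*$. This sum is less than $L^2$, so $L^2$ such moves leave a single ring molecule.

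Now follow one complete turn of the ring, whatever tokens are present at its start. Part 2 leaves no $H_3$, since a rehearsal cannot come to rest with both its $H_3$ and its $s^{(3)}$ present. Part 3 leaves no request, and none is made later. Part 4 removes $B_0,B_1,D,R,H_1$ and then all $s^{(1)}$ and $O_o$. These are not replaced, because $H_1$ and $H_3$ are absent and rehearsals remove what they plant. Part 5 releases one $H_3$. It turns an existing $s^{(3)}$, or else the planted $s_0^{(3)}$, into exactly one token of type $s^{(1)}$. Part 6 removes all tokens of types $s^{(2)}$ and $s^{(3)}$. The resulting state is legal.
\end{proof}

\subsection{Analysis of Constructions \ref{c:loops}--\ref{c:program}}

A \emph{checkpoint} is the start of a lap with token $s_0^{(1)}$. Let $g$ be the sum of all counters. A sign is \emph{right} if it is low when $\omega\le0$ and high when $\omega\ge1$.

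\begin{alem}\label{l:round}
Suppose that no incident occurs.
\begin{enumerate}\itemsep0pt
\item[(a)] From any legal state of level $n$, a checkpoint is reached within $Cn^7$ laps, and the level stays within $C$ of $n$. A round that goes up raises the level by $1$, and one that goes down lowers it by $1$.
\item[(b)] Consider a round from level $n>p$. If a try in step 1 succeeds, then $g$ decreases and $\omega$ is unchanged. Otherwise all counters are zero after step 1 and again at the end, and at most $Cn^5$ laps lie outside the holds. In that case, if the signs are right, either $\omega\neq0$ moves by one towards $0$ and the round goes up, or step 4 is run with $\omega=0$ and the round ends with $\omega=0$.
\end{enumerate}
\end{alem}

\begin{proof}
Gathers and sweeps take $O(n)$ laps, whatever the counters hold. If $X<n$ at line (a) of a loop, then afterwards $X'$ is at least the old $X$. Line (c) returns at least that many units and adds one. If $X\ge n$, the loop exits. So every loop ends within $n+C$ iterations. Loops are nested at most six deep, and at most four deep outside the holds. This gives the bounds on the number of laps.

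Except in a drop, mass is moved to $A_\pm$ only when $A_\mp$ is known to be empty. Every drop, except the one that goes down, is matched by an $\add(A_0)$. Only the fragment of code in which we start can break these rules, and it does so a bounded number of times. At level $1$ the coin gate fails, so a round never goes down from there. This proves (a).

For (b), inspect the gates. With $n>p$, each restores the counters and the offset. All their laps are proper, except that $\op{timed}(Q')$ may fail. Lemma~\ref{l:lap}(b) applies in either case.
\end{proof}

In the rest of this subsection, probabilities are conditional on the past. A lower bound refers to the event ``this happens or there is an incident''. An upper bound refers to ``this happens and there is no incident''. Put
\[
m_i=\frac{a}{\alpha+\beta_in},\qquad z_i=\zeta+\zeta_in,\qquad\mu_i=\max\Bigl\{m_i,\frac a{z_i}\Bigr\},\qquad u_i=\frac{\nu}{\nu+\alpha+\beta_in+z_i}.
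\]

\begin{alem}\label{l:trials}
There is $\eta\in(0,1/4]$, independent of $p$ and $\kappa$, such that the following hold in steps 3 and 4 of a round from level $n\ge2N$.
\begin{enumerate}\itemsep0pt
\item[(a)] If $\omega\le0$, the credit survives one iteration of the sign loop with probability at least $N^{-1/4}/C$.
\item[(b)] If $\omega\ge1$, a credit $Q_j$ survives a passage through phase $0$ with probability at most $2\lambda(n)/\gamma_j$.
\item[(c)] If $\omega=1$, the credit survives $\gath(i);\add(Q_1);\try(Q_1)$ with probability at least $N^{-1/4}\alpha m_i/(C\gamma_1)$.
\item[(d)] In $\gath(i);\op{probe}^*$, a hit has probability between $u_i$ and $4u_i$. In $\gath(i);\op{probe}$, it has probability between $u_i\mu_i/8$ and $3u_i\mu(n)$.
\end{enumerate}
\end{alem}

\begin{proof}
(a) By Lemma~\ref{l:lap}(c), $G\ge1$ only when an essential reaction is enabled. During the life of the credit, the count $G$ and the number of essential firings are bounded by a number $C_1$. It does not depend on $p$, since $\add(pU_j)$ is not executed. Each essential firing precedes a kill with probability at least $1/(C_1\rho)$. Take $\eta=1/(4C_1)$ and use $\rho\le N^\eta$.

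(b) In phase $0$, from the time when $h-1$ molecules $T_0$ have arrived until the next pulse, $G-\bar G=\omega\ge1$. The pulse has intensity at most $2\lambda(n)$, and the kill has intensity at least $\gamma_j$.

(c) In the last lap of $\gath(i)$, all the mass is in $A_i$ and $Z=0$. By \eqref{eq:m}, $m$ reaches $m_i/2$ within time $1/(\alpha+\beta_in)$ and then stays above it. The expected number of pulses before it gets there is at most $m_i\le1/2$. So $m\ge m_i/2$ at the end of that lap with probability at least $1/2$. Now argue as in (a). There is at most one more situation with $G\ge1$, namely phase $0$ with $J=h-1$ and $G=1$. There the next pulse precedes the kill with probability at least $\alpha m_i/(3\gamma_1)$.

(d) Until an incident, the mass does not change during the life of $Z$. A given $P$ that is present together with $Z$ hits it with probability at most $u_i$. Once some $P$ is present together with $Z$, a hit occurs with probability at least $u_i$. The expected number of spontaneous molecules that meet $Z$ in this way is at most $m+a/z_i\le3\mu(n)$. The probability that there is one is at least $\max\{1-e^{-m},a/(a+z_i)\}$, which is at least $\mu_i/4$ when $m\ge m_i/2$. The claims follow from the first observation in (c).
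\end{proof}

The next lemma is the calibration property.

\begin{alem}\label{l:drift}
Consider a round from a checkpoint of level $n$.
\begin{enumerate}\itemsep0pt
\item[(a)] If $n\ge2N$, then with probability at least $1-n^{-K/2}$ it has no incident and its signs are right. If $2N\le n\le N^{10}$, then with probability at least $1-n^{-K/2}$ it moreover goes up.
\item[(b)] If $g=\omega=0$ and $\kappa$ is fixed, it goes down with probability tending to $1$ as $n\to\infty$.
\item[(c)] Under $\tilde{\mathbb P}$, for any $n\ge1$, it goes up with probability at least $(3N)^{-2n}$.
\end{enumerate}
\end{alem}

\begin{proof}
We begin with the coin gate under $\tilde{\mathbb P}$. If $\omega\le0$, no $G$ is present at rest, so the waiting times for pulses do not matter. The two credits are then exposed to the same reactions, through the same program states. They survive independently with a common probability $\sigma$, and the gate passes with probability $2\sigma(1-\sigma)\le1/2$. If $\omega\ge1$, each credit is killed in phase $0$ with probability at least $\gamma_1/(\gamma_1+2\lambda(1))\ge1/(3N)$ in $\op{Test}_1$. For $n=1$ the gate always fails. Hence each of the $n$ attempts of $\op{Test}_1$ fails with probability at least $(3N)^{-2}$. This proves (c).

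(a) Incidents have probability at most $Cn^{7-K}$, by Lemmas \ref{l:lap}(a) and \ref{l:round}(a). By Lemma~\ref{l:trials}(a,b), a sign is wrong with probability at most $\exp(-n^{3/4}/C)+n(2n^{-1/2})^{2K+4}$. It remains to bound the probability that both tests pass when they are run with $\omega=0$. Each attempt then runs the gates $p$ times.

A pulse at a restless time occurs during the two trials of the coin gate with probability at most $Cn^{-1/4}$. So, by the first paragraph, one run of the gates passes with probability at most $2/3$. If $N=\lceil2^{\sqrt p}\rceil$, we use this bound. Otherwise one of the inequalities in \eqref{eq:N} fails at $N-1$. We claim that then, in one of the two tests, a run passes with probability at most $N^{-\eta/2}$.

\emph{Case 1: $\rho>(N-1)^\eta$.} Let $r$ be an essential reaction with rate constant $\kappa_*$. The blocks of $\op{Test}_j$ use every operation that does not concern bank $j$. By Lemma~\ref{l:lap}(d), there is therefore a speed gate, in some $\op{Test}_j$, that can pass only if $r$ fires while $G\ge1$, $Q_j=1$, and the reactants of $r$ have counts at most $C$. (For a reaction that serves a request, this firing is the one in $\op{timed}$, where the count is $1$. For the join, both counts are $1$.) In such states the intensity of $r$ is at most $C\kappa_*/\gamma_j$ times that of the kill. There is at most one kill. Comparing expected numbers of firings, the gate passes with probability at most $C\kappa_*/\gamma_j$. In the same way, the comparison gate of $\op{Test}_2$ passes with probability at most $\gamma_2/\gamma_1$. For either value of $j$, a run thus passes with probability at most $C\kappa_*/\gamma_1=C/(\rho-1)$.

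\emph{Case 2: $\lambda(N-1)>\gamma_1(N-1)^{-1/2}$.} Then $n\lambda(n)\ge\gamma_1\sqrt{N-1}$. Apply Lemma~\ref{l:trials}(c) with the $i$ that minimizes $\beta_i$. The clock gate of $\op{Test}_1$ passes with probability at most $\exp(-N^{1/4}/C)$.

\emph{Case 3: $\mu(N-1)>(N-1)^{-1/2}$.} Then $n\mu_i\ge\sqrt{N-1}$ for some $i$. By Lemma~\ref{l:trials}(d), the corresponding lag gate passes with probability at most
\[
4nu_i\exp(-n^2u_i\mu_i/8)\le\frac{32}{n\mu_i}\le\frac{32}{\sqrt{N-1}}.
\]

This proves the claim. In all cases, in one of the tests an attempt passes with probability at most $N^{-10K-10}$, once $p$ is large. For $n\le N^{10}$ that test passes with probability at most $nN^{-10K-10}\le n^{-K}$.

(b) It suffices to show that each gate passes with probability at least $1/C_\kappa$, uniformly in $n$, since each test makes $n$ attempts. In the coin, speed and comparison gates, $\omega\le0$, and a credit lives through a bounded number of fast events. On the event that no credit is killed, $G$ is bounded and is positive only when fast events have intensity at least $1/C_\kappa$. So any prescribed credits survive with probability bounded below. Just after a pulse at rest, $G\ge1$ and all observed intensities are bounded. So a prescribed credit can also be killed with probability bounded below. By Lemma~\ref{l:trials}(b), each of the $3n$ credits of the clock gate survives with probability $O(1/n)$. Finally, $u_i$ and $\mu(n)$ are of order $1/n$. By Lemma~\ref{l:trials}(d), the two parts of a lag gate therefore have hit probabilities of order $1/n$ and $O(1/n^2)$ per iteration.
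\end{proof}

\subsection{Recovery from incidents}

\begin{alem}\label{l:recover}
\leavevmode
\begin{enumerate}\itemsep0pt
\item[(a)] After an incident in a lap from level $n\ge N+2$, the number of pulses until the state is legal or the level is below $N$ exceeds $x$ with probability at most $Ce^{-x/C}$.
\item[(b)] From any state with $m\le2\bar m(1)$, the number of pulses until a legal state of level at least $3N$ is reached has $L^{4000}$ norm at most $C\Phi+e^{CN^9}$.
\end{enumerate}
\end{alem}

\begin{proof}
(a) Initially $\Phi\le C$. Each pulse adds at most $C$ spells, and each spell ends with a pulse with probability at most $16N^{-1/4}$. The number of pulses until rest is thus dominated by the size of a subcritical branching process with at most $C$ offspring per individual and mean at most $1/2$. From rest, the process can be coupled with the quiet one for the next $L^2+2L$ steps, except with probability $CN^{-1/4}$. By Lemma~\ref{l:sync}, it becomes legal in these steps with probability at least $L^{-L^2}/2$. If it does not, we again have $\Phi\le C$ at the moment of failure, and we repeat.

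(b) By Lemma~\ref{l:work}(a,b) with $\ell=1$ and by \eqref{eq:chi}, $\Phi$ has drift at most $-1/2$ per event while it exceeds a bound of the form $CN$. Its upward jumps are at most $C$. It therefore gets below this bound after a number of pulses whose $L^{4000}$ norm is at most $C(1+\Phi)$.

From there, consider the following scenario, stopped as soon as a legal state has level at least $3N$. The system comes to rest, becomes legal as in Lemma~\ref{l:sync}, and reaches a checkpoint. After that, every round goes up. By Lemmas \ref{l:round}(a) and \ref{l:drift}(c), the scenario involves at most $CN^8$ spells and has $\tilde{\mathbb P}$-probability at least $e^{-N^3}$. Let $\mathcal I$ be the integral of $\alpha m$ over these spells. By Lemma~\ref{l:work}(c), $\mathcal I\le CN^9$ except with $\tilde{\mathbb P}$-probability $e^{-N^8}$. On paths with no pulse at a restless time, the true law has density $e^{-\mathcal I}$ with respect to $\tilde{\mathbb P}$. So the scenario has true probability at least $e^{-CN^9}$. At the first departure from it, at most $CN^8$ pulses have been used and $\Phi\le CN$. Repeating gives the bound.
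\end{proof}

A \emph{cycle} runs from a checkpoint of level at least $N^{10}$ to the next such checkpoint. It is \emph{regular} if it consists of one round, without incident and with right signs. Let $M$ be its number of pulses and $\tau$ its duration.

\begin{alem}\label{l:cycle}
A cycle from level $n$ is irregular with probability at most $n^{-K/2}$, and
\[
\|M\|_{200}\le Cn^7,\qquad\|\tau\|_2\le n^{15}\Theta(n).
\]
A cycle is almost surely started from every initial state in $\mathcal O$.
\end{alem}

\begin{proof}
The first claim is Lemma~\ref{l:drift}(a). For the others, define a \emph{leg} from a legal state of level at least $2N$. It ends at the next checkpoint if no incident intervenes. Otherwise it ends when the recovery of Lemma~\ref{l:recover}(a) does. Its \emph{cost} is $1$ plus the number of pulses after the incident, if any. Call a leg \emph{exceptional} if it has an incident, or if it starts at a checkpoint of level at most $N^{10}$ and goes down. This has probability at most $N^{-K/3}$.

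Let $C_0$ be the bound on the change of level in Lemma~\ref{l:round}(a), and put
\[
\Lambda=(N^{10}-n)^++(C_0+1)\1_{\{\text{not at a checkpoint}\}}.
\]
A leg that is not exceptional has cost $1$. It lowers a positive $\Lambda$ by at least $1$, and it leaves $\Lambda=0$ unchanged. An exceptional leg raises $\Lambda$ by at most $C$ times its cost, and the cost has the tail given by Lemma~\ref{l:recover}(a). Hence, for a suitable $\theta=1/C$, a leg from $\Lambda>0$ satisfies
\begin{equation}\label{eq:super}
\mathbb E\exp\Bigl(\theta\,\Delta\Lambda+\frac\theta2\,\text{cost}\Bigr)\le e^{-\theta/2}+CN^{-K/3}\le1.
\end{equation}
For the first leg of a cycle the expectation is at most $2$.

A \emph{stage} is a succession of legs. It ends when $\Lambda=0$, or when a leg ends below level $2N$, which we call a \emph{fall}. At a fall, $\Lambda\ge N^{10}-2N$. By \eqref{eq:super} and optional stopping, the total cost $\Xi_1$ of the first stage satisfies
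\[
\mathbb E e^{\theta\Xi_1/2}\le2,\qquad\mathbb P(\text{fall})\le2e^{-\theta(N^{10}-2N)}.
\]
After a fall, $\Phi$ is at most $C$ times the cost of the last leg. We then wait for a legal state of level at least $3N$, charging one unit of cost per pulse, and start a new stage unless $\Lambda=0$. By \eqref{eq:super}, this stage ends in a fall with probability at most $e^{-\theta(N-C_0-1)}\le1/2$, and its cost has $L^{4000}$ norm at most $CN^{10}$. With Lemma~\ref{l:recover}(b), the total cost $\Xi$ of the cycle satisfies, by H\"older's inequality,
\[
\|\Xi\|_{2000}\le C+e^{CN^9}\,\mathbb P(\text{fall in the first stage})^{1/4000}\le C.
\]
The last inequality holds because $C$ and $1/\theta$ are $N^{o(1)}$. The level stays below $n+C\Xi$, so Lemma~\ref{l:round}(a) gives $M\le C\Xi(n+C\Xi)^7$. This proves the bound on $M$. Starting the same argument with Lemma~\ref{l:recover}(b) proves the last claim.

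To bound $\tau$, count pulses and hits together as \emph{signals}. The cycle ends before signal number $CM$, and before signal $j$ the level is at most $\ell=n+Cj$. Give each new spontaneous $P$ an exponential clock of rate $\alpha$, and another of rate $\ell\max_i\beta_i$ that dominates its removal by the mass. Those molecules whose first clock wins arrive at rate $1/\Theta(\ell)$. Each causes a signal within an exponential time of mean at most $\bar m(\ell)/a\le\Theta(\ell)$. So the wait for signal $j$ is dominated by a sum of two exponential times of mean $\Theta(\ell)\le Cj\Theta(n)$. Therefore
\[
\|\tau\|_2\le C\Theta(n)\sum_{j\ge1}j\,\mathbb P(CM\ge j)^{1/4}\le Cn^{14}\Theta(n).\qedhere
\]
\end{proof}

In a cycle, each of $n$, $g$ and $|\omega|$ increases by at most $CM$. By Lemma~\ref{l:cycle} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:irr}
\mathbb E\bigl[(CM)^{33};\text{irregular}\bigr]\le n^{-100},\qquad\mathbb E[\tau;\text{irregular}]\le\Theta(n).
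\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{s:final}

Choose the list $(v_l)$ so that its empirical distribution $q'$ satisfies $\|q'-q\|_{TV}<\varepsilon/4$. Then choose $p$ large, and fix any $\kappa$.

\paragraph{Non-explosion and entrance into $\mathcal O$.}
For this paragraph, count every $P$ as planted. The source raises $\Phi$ by at most $C$, and every other reaction except a kill lowers it. The number of kills is at most the number of credits ever present. So the chain is non-explosive.

For fixed $\kappa$, fast events have total intensity at least $\Phi/C_\kappa-C_\kappa$ in every state, since the bootstrap consumes $T$ even without a ring molecule. So $\Phi$ returns to a bounded set at arbitrarily late times. Outside $\mathcal O$, the level is bounded in terms of the initial state. From each such return, the following has probability bounded below: the fast events run out, the source emits $2h$ molecules that all become $T_0$, and the divider and the bootstrap fire before any step does. The bootstrap leads into $\mathcal O$, so $\mathcal O$ is entered almost surely. Restart the process there with $m=0$.

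By Lemma~\ref{l:cycle}, a first cycle starts almost surely. We condition on its initial state and take that moment as time $0$. Let $\sigma_t$ be the time at which $t$ cycles have been completed.

\paragraph{Robustness.}
Put $F=n+2g+2|\omega|$. By Lemma~\ref{l:round}(b), a regular cycle lowers $F$ by at least $1$ unless $g=\omega=0$. In that case it changes $F$ by $\pm1$, and by Lemma~\ref{l:drift}(b) the change is $-1$ with probability tending to $1$ as $n\to\infty$. With \eqref{eq:irr}, the change over one cycle satisfies
\[
\mathbb E\,\Delta(F^{33})\le-F^{32}+C_\kappa.
\]
Hence the averages of $\mathbb EF^{32}$ over the first $t$ cycles are bounded in $t$. Since $\mathbb E\tau^2\le C_\kappa n^{32}$, the variables $\sigma_t/t$ are bounded in $L^2$. Each cycle contains a pulse, and pulses have intensity at most $2\lambda(1)$, so $\sigma_t\to\infty$ and $\mathbb E\sigma_t\ge t/C_\kappa$.

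At the start of a cycle, $F$ bounds all counts except that of $P$, which is Poisson with mean at most $2$. So for each $\xi>0$ there is a finite set of states with the following property, for all $t$. With probability at least $1-\xi$, the chain visits the set at least $t/2$ times, at starts of cycles, by time $\sigma_t\le C_{\kappa,\xi}\,t$. A state that is not positive recurrent is almost surely visited $o(s)$ times by time $s$. It follows that the chain almost surely enters a positive recurrent class.

Every such class contains the start of a cycle. From there, regular cycles lead to $g=\omega=0$. Further regular cycles can all go up, since $\op{Test}_1$ fails with positive probability, as in the proof of Lemma~\ref{l:drift}(c). So for every large $n'$, the class contains the state
\[
S_0+s_0^{(1)}+n'A_0+(h-1)\bar G.
\]
There is therefore only one such class, and the CRN is robust. Let $\pi$ be its limit distribution.

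\paragraph{Cycles that start with $g=0$.}
All holds of the first round perform the same sequence of operations. Let $\tau_l$ be the time spent in the $l$th hold before the first incident. The successful moves cut the hold into intervals on which $b=\alpha+\sum_i\beta_iA_i$ is constant, and $Z=0$ throughout. Integrate \eqref{eq:m} over one such interval, stopped at an incident, and use that pulses have intensity $\alpha m$. This gives
\[
\mathbb E[\text{length}]=\frac{b}{a\alpha}\,\mathbb E[\text{number of pulses}]+\frac{\mathbb E[\Delta m]}{a}.
\]
The last term is at most $2n^{-1/2}\,b/(a\alpha)$ in absolute value. The number of pulses is $h$ times a number of phases that does not depend on $l$, unless there is an incident or a pulse at a restless time in one of the two phases containing the bounding moves. These events have probability at most $Cn^{-1/4}$, and they change the number of pulses by at most a bounded factor. The first and last intervals contribute at most $C\Theta(n)$. Hence there is a number $\bar\tau$, the same for all $l$, with
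\[
|\mathbb E\tau_l-\bar\tau|\le Cn^{-1/4}\bar\tau,\qquad\bar\tau\ge n^6\Theta(n).
\]
The lower bound holds because each of the $n^6$ innermost iterations contains a lap with all the mass in the species with the largest $\beta_i$.

The rest of the first round has at most $Cn^5$ laps. By the waiting time bound in the proof of Lemma~\ref{l:cycle}, its expected duration before an incident is at most $Cn^5\Theta(n)$. All remaining time is covered by \eqref{eq:irr}. During the $l$th hold, the visible counts equal $v_l$. Fix $B\subseteq\Int_{\ge0}^d$ and put $f=\1_{\{(V_1,\dots,V_d)\in B\}}-q'(B)$. For large $p$ we conclude that
\begin{equation}\label{eq:clean}
\Bigl|\mathbb E\int_{\text{cycle}}f\,ds\Bigr|\le\frac\varepsilon8\,\mathbb E\tau\qquad\text{and}\qquad\Theta(n)\le\frac\varepsilon8\,\mathbb E\tau\qquad\text{if }g=0.
\end{equation}

\paragraph{Cycles that start with $g\ge1$.}
Put $\varphi(x)=x^{15}\Theta(x)$ and $\Psi=g\,\varphi(n+g)$. Then $\varphi(x+y)\le(1+y/x)^{16}\varphi(x)$. A regular cycle keeps $g=0$ if it starts with $g=0$. Otherwise it lowers $g$ without raising $n+g$, so it lowers $\Psi$ by at least $\varphi(n+g)$. An irregular cycle raises $\Psi$ by at most $(CM)^{17}\varphi(n+g)$. By \eqref{eq:irr}, \eqref{eq:clean} and the bound $\mathbb E\tau\le\varphi(n)$,
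\[
\mathbb E\,\Delta\Psi\le-\frac12\,\mathbb E\tau\quad\text{if }g\ge1,\qquad\mathbb E\,\Delta\Psi\le\Theta(n)\le\frac\varepsilon8\,\mathbb E\tau\quad\text{if }g=0.
\]
Summing over the first $t$ cycles, the expected time spent in those that start with $g\ge1$ is at most $2\Psi_0+(\varepsilon/4)\,\mathbb E\sigma_t$, where $\Psi_0$ is the initial value of $\Psi$.

\paragraph{Conclusion.}
Combining this with \eqref{eq:clean} gives
\[
\Bigl|\mathbb E\int_0^{\sigma_t}f\,ds\Bigr|\le\frac{3\varepsilon}8\,\mathbb E\sigma_t+2\Psi_0.
\]
By the ergodic theorem, $\sigma_t^{-1}\int_0^{\sigma_t}f\,ds\to\pi(f)$ almost surely. Since $\sigma_t/t$ is bounded in $L^2$ and $\mathbb E\sigma_t\ge t/C_\kappa$, it follows that $|\pi(f)|\le3\varepsilon/8$. As $B$ was arbitrary, $\|\pi_\Vis-q\|_{TV}<\varepsilon$. The choice of $p$, and hence of the network, did not depend on $\kappa$. \qed

\end{document}
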